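\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Mov}{\mathsf{Mov}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\co}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\R}{\mathbin{\mathbf{R}}}
\newcommand{\tO}{\widetilde O}

\title{On the Exact Cost of Model Checking ATL with Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
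ATL is a temporal logic for reasoning about what coalitions of agents can enforce. Laroussinie, Markey and Oreiby proved that, when the number of agents is not fixed, its model-checking problem is $\Delta_2^p$-complete on Alternating Transition Systems (ATSs) and $\Delta_3^p$-complete on implicit Concurrent Game Structures (CGSs). We sharpen this theorem by determining the time and the number of oracle calls that the problem requires.

On ATSs of size $N$, model checking is subexponential: it takes time $2^{O(\sqrt N)}$, which is optimal under ETH. With $k=o(\sqrt N)$ agents it takes time $(N/k^2)^{(1+o(1))(k-1)}$, and on implicit CGSs with $k=o(N)$ agents it takes time $(N/k)^{(1+o(1))k}$. Both exponents are optimal under SETH, including their leading constants. Formulae of negation depth $d$ capture exactly $O(d\log n)$ oracle calls on inputs of length $n$. We then consider translations between models, and prove unconditional tight bounds on their size.
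\end{abstract}

\section{Introduction}

\subsection*{Model checking strategic abilities.}
Alternating-time temporal logic (ATL) \cite{AHK02} replaces the path quantifiers of CTL with quantifiers $\co A$, which assert that the coalition $A$ has a strategy for some objective. Its model-checking algorithm is linear in the number of transitions of the model. But a transition involves one move of each agent, so the transitions can far outnumber the symbols needed to describe the model.

\subsection*{Multi-agent models.}
An \emph{explicit CGS} lists all its transitions. An \emph{implicit CGS} describes them by Boolean formulae. In an \emph{ATS}, every agent picks a set of locations, and these sets must meet in exactly one point. Laroussinie, Markey and Oreiby \cite{LMO08} proved that ATL model checking is $\Delta_2^p$-complete on ATSs and $\Delta_3^p$-complete on implicit CGSs.

This theorem leaves the actual cost open. The running time it provides is exponential, and its hardness proofs use both many agents and deeply nested formulae. The same paper deduces that some translations between the models are not computable in polynomial time, unless the polynomial hierarchy collapses. It points out that no lower bound on their size follows.

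\subsection*{Our contributions.}
We first determine the running time as a function of the size $N$ of the model and the number $k$ of agents (Theorems~\ref{th-ats} and~\ref{th-cgs}). For a formula $\varphi$, the time is $|\varphi|$ times the following quantities, up to factors polynomial in $k$ and $\log N$.
\begin{center}
\begin{tabular}{l|c|c}
 & $k\ge2$ agents & any number of agents\\ \hline
ATS & $(eN/k^2)^{k-1}$, for $k\le\sqrt{N/e}$ & $2^{O(\sqrt N)}$\\
implicit CGS & $(1+N/k)^k$ & $2^{O(N)}$
\end{tabular}
\end{center}
Under the Strong Exponential Time Hypothesis (SETH), the exponents in the first column cannot be multiplied by any constant less than~$1$. This holds for every regularly growing $k$, from constants up to $o(\sqrt N)$ for ATSs and up to $o(N)$ for implicit CGSs. Under the Exponential Time Hypothesis (ETH), the second column is optimal too.

The main step is combinatorial. A direct count bounds the number of transitions from a location of an ATS by $(N/k)^k$. We show that, once redundant moves are merged, the bound is $(eN/k^2)^k$, and we give a nearly matching construction. A location with $b$ successors also has at most $2^{b-1}$ transitions, however many agents there are.

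Next we refine the completeness theorem itself (Theorem~\ref{th-oracle}). On inputs of length $n$, formulae of negation depth $d\ge1$ correspond exactly to $O(d\log n)$ oracle calls. Thus the problem is $\Theta_2^p$- or $\Theta_3^p$-complete at every constant depth, and the theorem of \cite{LMO08} is the case of unbounded depth.

Finally we show, with no complexity assumption, that the worst-case size of a translation is $2^{\Theta(\sqrt N)}$ from ATSs to explicit CGSs, $2^{\Theta(N)}$ from implicit CGSs to either other model, and $\Theta(kN^2)$ from explicit CGSs to ATSs (Theorem~\ref{th-transl}).

\subsection*{Related works.}
The effect of the number of agents was first studied by Jamroga and Dix \cite{JD05,JD08}, whose results settle the positive fragment. The survey \cite{BDJ10} also discusses formulae that use only ``Next''. Models with succinct \emph{state spaces} lead to higher complexity classes \cite{HLW06,HMMT26}, and we do not consider them. We know of no earlier subexponential algorithm for ATSs.

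Several of our tools are borrowed. Lemma~\ref{lem-dim} is known for two families \cite{FR87}. In general it can be derived from the splitting theorem of Lovitz and Petrov \cite{LP23}, and it extends Tarsi's lemma \cite{AL86} in the case of partitions. We give a direct proof. Our time lower bounds combine the $\NP$-hardness reduction of \cite{LMO08} with the grouping of variables used in \cite{Wil05,PW10}. Oracle calls are counted using the census technique \cite{Hem89} and lexicographic maximisation \cite{Kre88}. The intermediate classes that arise are studied in \cite{CS96}, and appear in branching-time model checking in \cite{Sch03}.

\subsection*{Plan of the paper.}
Section~\ref{sec-def} fixes the definitions. Section~\ref{sec-cx} treats running times, then oracle calls. Section~\ref{sec-succ} is about translations.

\section{Definitions}\label{sec-def}

The models and their sizes are those of \cite{LMO08}. Every model has a set $\Agt$ of $k$ agents and a finite set $\Loc$ of locations, labelled with atomic propositions. In each location $\ell$, each agent $a$ has a finite nonempty set $\Mov(\ell,a)$ of moves. A \emph{complete move}, or \emph{transition}, from $\ell$ consists of one move for each agent. It determines a successor location. We write $\Next(\ell)$ for the set of successors of $\ell$, and call $\max_\ell|\Next(\ell)|$ the \emph{branching degree}.

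\subsection{Concurrent Game Structures}

\begin{definition}
An \emph{explicit CGS} gives the successors in a table. Its size is $|\Loc|$ plus the number of entries.

An \emph{implicit CGS} gives, for each location, a list $(\theta_1,\ell_1),\dots,(\theta_r,\ell_r)$. The $\theta_i$ are built with $\wedge,\vee,\neg$ from atoms $a=c$ (``agent $a$ plays $c$''), and $\theta_r=\top$. The successor is $\ell_i$ for the first satisfied $\theta_i$. The size is $|\Loc|$ plus the total size of the formulae.
\end{definition}

\subsection{Alternating Transition Systems}

\begin{definition}
In an \emph{ATS}, moves are subsets of $\Loc$. The moves forming any complete move must intersect in exactly one location, which is the successor. The size is $|\Loc|+\sum_{\ell,a}\sum_{Q\in\Mov(\ell,a)}|Q|$.
\end{definition}

In an ATS, $\Next(\ell)=\bigcap_a\bigcup_{Q\in\Mov(\ell,a)}Q$. The ATS is \emph{reduced} if every move at $\ell$ is a subset of $\Next(\ell)$. We can reduce an ATS in quasi-linear time by intersecting moves with $\Next(\ell)$ and merging equal ones. This preserves what each coalition can enforce and does not increase the size.

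The complete moves leading from $\ell$ to $t$ form a \emph{box}, that is, a Cartesian product:
\[
\prod_a B_{t,a},\qquad\text{where } B_{t,a}=\{Q\in\Mov(\ell,a)\mid t\in Q\}.
\]
Conversely, take a partition of a product $\prod_aM_a$ into nonempty boxes $\prod_aB_{t,a}$, indexed by distinct locations $t$. Letting $c\in M_a$ stand for the set $\{t\mid c\in B_{t,a}\}$ defines legal moves at a location. Their total size is at most the sum of the \emph{weights} $\sum_a|B_{t,a}|$ of the boxes. We describe all our ATSs in this way.

A \emph{sink} is a location in which every agent has a single move, leading back to that location. In an ATS, it contributes $k+1$ to the size.

\subsection{Coalitions and the logic ATL}

For $A\subseteq\Agt$, let $\Mov(\ell,A)=\prod_{a\in A}\Mov(\ell,a)$. For $m\in\Mov(\ell,A)$, let $\Next(\ell,A,m)$ be the set of successors under the complete moves that extend $m$. In a reduced ATS, this is $\bigcap_{a\in A}m_a$ when $A\ne\emptyset$. We set
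\[
\CPre(A,S)=\{\ell\mid \exists m\in\Mov(\ell,A).\ \Next(\ell,A,m)\subseteq S\}.
\]

\begin{definition}
The formulae of ATL are given by
\[
\varphi,\psi::=\top\mid p\mid\neg\varphi\mid\varphi\vee\psi\mid\varphi\wedge\psi\mid\co A\X\varphi\mid\co A\varphi\U\psi\mid\co A\varphi\R\psi .
\]
The \emph{negation depth} of a formula is the largest number of negations on a branch of its syntax tree, not counting those applied directly to atomic formulae.
\end{definition}

As in \cite{LMO08}, the logic includes ``Release''. We use the standard fixpoint form of the semantics, where $\sem\varphi$ is the set of locations satisfying $\varphi$:
\begin{align*}
\sem{\co A\X\varphi}&=\CPre(A,\sem\varphi),\\
\sem{\co A\varphi\U\psi}&=\mu Z.\ \sem\psi\cup(\sem\varphi\cap\CPre(A,Z)),\\
\sem{\co A\varphi\R\psi}&=\nu Z.\ \sem\psi\cap(\sem\varphi\cup\CPre(A,Z)).
\end{align*}

\subsection{Complexity conventions}

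Logarithms are in base $2$, and $\tO$ hides factors polynomial in $k$ and $\log N$. Running times are for a random-access machine. They leave out the quasi-linear time needed to read and normalise the input.

The class $\mathsf P^{\cC[f]}$ consists of the languages decided in polynomial time with at most $f$ calls to an oracle in $\cC$. In particular $\Theta_2^p=\mathsf P^{\NP[O(\log n)]}$ and $\Theta_3^p=\mathsf P^{\Sigma_2^p[O(\log n)]}$.

By the sparsification lemma, ETH and SETH can be stated as follows \cite{IP01,IPZ01}. Let $\mathrm{SAT}(w,c)$ be satisfiability for CNF formulae with $n$ variables and at most $cn$ clauses, each of width at most $w$.
\begin{itemize}
\item ETH: for some $c$ and $\delta>0$, $\mathrm{SAT}(3,c)$ cannot be solved in time $O(2^{\delta n})$.
\item SETH: for every $\delta>0$, some $\mathrm{SAT}(w,c)$ cannot be solved in time $O(2^{(1-\delta)n})$.
\end{itemize}

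A function $k(N)$ is \emph{regular} if it is nondecreasing, is computable in time polynomial in $\log N$, and satisfies $k(2N)\le2k(N)$. A time bound \emph{for $k(N)$ agents} is one that holds, for every $N$, on all models of size at most $N$ with at most $k(N)$ agents.

\section{Complexity of ATL model checking}\label{sec-cx}

\subsection{Model checking ATL on ATSs}

We begin by counting transitions. The requirement that moves intersect in a single point turns out to be very restrictive.

\begin{lemma}\label{lem-dim}
Let $F_1,\dots,F_k$ be families of subsets of a finite nonempty set $T$, each with union $T$. Suppose that $|Q_1\cap\dots\cap Q_k|=1$ whenever $Q_i\in F_i$ for all $i$. Then $\prod_i|F_i|\le2^{|T|-1}$.
\end{lemma}

\begin{proof}
Identify sets with their indicator functions in $\mathbb R^T$. Let $\alpha_i$ be the average of the members of $F_i$. It is positive everywhere, since $F_i$ covers $T$. The hypothesis says that $\sum_tf_1(t)\cdots f_k(t)=1$ when $f_i\in F_i$. By multilinearity, this remains true if any of the $f_i$ are replaced with $\alpha_i$.

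Consider the inner product $\langle f,g\rangle=\sum_t\alpha_1(t)\cdots\alpha_k(t)f(t)g(t)$. For $Q\in F_i$ and $Q'\in F_j$ with $i\ne j$, we get
\[
\langle1,1\rangle=\langle Q/\alpha_i,1\rangle=\langle Q/\alpha_i,Q'/\alpha_j\rangle=1,
\]
where division is pointwise. So the spaces $V_i=\operatorname{span}\{Q/\alpha_i-1\mid Q\in F_i\}$ are orthogonal to one another and to the function $1$. Hence $\sum_i\dim V_i\le|T|-1$.

The family $F_i$ lies in the affine space $\alpha_i+\alpha_iV_i$. A point of that space is determined by $\dim V_i$ suitably chosen coordinates, so $|F_i|\le2^{\dim V_i}$.
\end{proof}

Fix a location $\ell$ of a reduced ATS. Call an agent \emph{active} if she has at least two moves at $\ell$, and let $\sigma_a$ be the least cardinality of a move of $a$. The next lemma shows that few active agents can have a small move.

\begin{lemma}\label{lem-order}
\begin{enumerate}
\item No move of an agent is strictly contained in another of her moves.
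\item If $a$ is active, then at most $\sigma_a$ active agents $a'$ satisfy $\sigma_{a'}\le\sigma_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $Q\subsetneq Q'$, and take $t\in Q'\setminus Q$. Choose moves of the other agents that contain $t$. Together with $Q'$ they intersect in $\{t\}$. Together with $Q$ they therefore have empty intersection, which is not allowed.

(2) Let $Q$ be a move of $a$ with $|Q|=\sigma_a$. For $a'\neq a$, put $F_{a'}=\{Q'\cap Q\mid Q'\in\Mov(\ell,a')\}$, and put $F_a=\{Q\}$. These families satisfy the hypotheses of Lemma~\ref{lem-dim} with $T=Q$. So at most $\sigma_a-1$ of them have two or more members.

It now suffices to show that $|F_{a'}|\ge2$ for every active $a'\ne a$ with $\sigma_{a'}\le\sigma_a$. Otherwise $F_{a'}=\{Q\}$, so every move of $a'$ contains $Q$. A smallest move of $a'$ then equals $Q$, and is strictly contained in her other moves. This contradicts~(1).
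\end{proof}

\begin{proposition}\label{prop-count}
In a reduced ATS of size at most $N$, for every location $\ell$ and coalition $A$:
\begin{enumerate}
\item $|\Mov(\ell,A)|\le2^{|\Next(\ell)|-1}$;
\item $|\Mov(\ell,A)|\le e^{2\sqrt{N/e}}$;
\item $|\Mov(\ell,A)|\le(eN/j^2)^j$ for every $j\ge1$ such that $|A|\le j\le\sqrt{N/e}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Point (1) follows from Lemma~\ref{lem-dim}. For the others, list the active agents of $A$ as $a_1,\dots,a_h$, in nondecreasing order of $\sigma$. We may assume $h\ge1$. Let $m_i$ be the number of moves of $a_i$. By Lemma~\ref{lem-order}, every move of $a_i$ has at least $i$ elements, so
\[
\sum_{i=1}^h i\,m_i\le N .
\]
The inequality of arithmetic and geometric means gives $h!\prod_im_i\le(N/h)^h$. Since $h!\ge(h/e)^h$, we obtain $\prod_im_i\le(eN/h^2)^h$.

The function $h\mapsto h\ln(eN/h^2)$ has derivative $\ln(N/(eh^2))$. It increases up to $h=\sqrt{N/e}$, where it reaches its maximum $2\sqrt{N/e}$. Points (2) and (3) follow.
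\end{proof}

Bound (1) is attained when $k$ agents have moves $0$ and $1$, and the successor records the first agent who plays $1$, or that there is none. The next construction shows that the base $N/k^2$ in (3) is right up to a constant factor. With $m=2$, it shows that the exponent in (2) has the right order.

\begin{proposition}\label{prop-many}
For all $u\ge1$ and $m\ge2$, there is a reduced ATS with $u+1$ agents and size $O(u^2m)$, with a location at which $u$ agents have $m$ moves each.
\end{proposition}

\begin{proof}
Agents $a_1,\dots,a_u$ play in $\{0,\dots,m-1\}$, and agent $D$ plays in $\{1,\dots,u\}$. Build a binary tree of sets with root $\{1,\dots,u\}$, by splitting every set of size greater than $\lceil u/m\rceil$ into two parts as equal as possible. A set that is split at depth $s$ has $s<\lceil\log m\rceil$ and size at most $2u/2^s$.

Suppose $D$ plays $i$, and let $I_0\supset I_1\supset\dots\supset I_r$ be the sets of the tree that contain $i$. Inspect the agents with indices in $I_0\setminus I_1$, then those with indices in $I_1\setminus I_2$, and so on, each set in increasing order. If the first one found to play a nonzero move is $a_j$, with $j\in I_s\setminus I_{s+1}$, the successor is a sink $(I_{s+1},j)$. If they all play $0$, the successor is a sink $(i,c)$, where $c$ is the move of $a_i$.

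The complete moves leading to each sink form a box. For each $s$ there are at most $u$ sinks of the first kind, each of weight at most $2u+m|I_s|$. Their total weight is at most
\[
\sum_{s<\lceil\log m\rceil}u\,(2u+2um/2^s)=O(u^2m).
\]
There are $um$ sinks of the second kind, each of weight at most $u+1+m(|I_r|-1)\le2u+1$. The sinks themselves add $O(u^2m)$ to the size. Finally, the sinks $(i,c)$ ensure that the $m$ moves of $a_i$ are distinct sets.
\end{proof}

We can now bound the running time. Treating the grand coalition separately lowers the exponent from $k$ to $k-1$.

\begin{proposition}\label{prop-ats-up}
On ATSs of size at most $N$ with at most $k$ agents, an ATL formula $\varphi$ can be checked in time $\tO(|\varphi|\,(eN/k^2)^{k-1})$, provided $2\le k\le\sqrt{N/e}$. For any number of agents, it can be checked in time $|\varphi|\,2^{O(\sqrt N)}$, and in time $\tO(|\varphi|\,N2^b)$, where $b$ is the branching degree.
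\end{proposition}

\begin{proof}
Reduce the ATS and treat the subformulae bottom-up. For a coalition $A$, consider the graph $G_A$ with arcs $\ell\to(\ell,m)\to t$, for $m\in\Mov(\ell,A)$ and $t\in\Next(\ell,A,m)$. A modality $\co A$ amounts to a one-step, reachability or safety game on $G_A$. Such games are solved in time linear in the number of arcs \cite{AHK02}.

If $A=\emptyset$, there are $O(N)$ arcs. If $A=\Agt$, it is enough to keep one complete move for each successor, and again there are $O(N)$ arcs.

Otherwise, fix $a_0\in A$. For given $\ell$ and $t$, the arcs $(\ell,m)\to t$ are indexed by $\prod_{a\in A}B_{t,a}$, so they can be listed directly. Every vertex $(\ell,m)$ has such an arc. Since the sum of $|B_{t,a_0}|$ over all $\ell$ and $t$ is at most $N$, the graph has at most
\[
2N\cdot\max_\ell|\Mov(\ell,A\setminus\{a_0\})|
\]
arcs. Points (1) and (2) of Proposition~\ref{prop-count} give the last two bounds.

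For the first bound, note that $|A\setminus\{a_0\}|\le k-2$. The maximum is $1$ if $k=2$. If $k>2$, it is at most
\[
\bigl(eN/(k-2)^2\bigr)^{k-2}\le e^4\,(eN/k^2)^{k-2}.
\]
We conclude using $N\le k^2\cdot(eN/k^2)$.
\end{proof}

The matching lower bounds hold for a formula with one modality.

\begin{proposition}\label{prop-ats-low}
Consider the problem of checking $\co A\X p$ on ATSs.
\begin{enumerate}
\item Under ETH, it cannot be solved in time $2^{o(\sqrt N)}$, nor in time $2^{o(b)}N^{O(1)}$.
\item Let $k=k(N)\ge3$ be regular with $k=o(\sqrt N)$, and let $\varepsilon>0$. Under SETH, it cannot be solved in time $O\bigl((N/k^2)^{(1-\varepsilon)(k-1)}\bigr)$ for $k(N)$ agents.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be a CNF formula with $C\ge1$ clauses of width at most $w$. Suppose its variables are divided into $u$ groups of $g$ variables. We build an ATS with $u+1$ agents. In the initial location, agent $a_i$ picks a valuation of group $i$, and agent $D$ picks a clause. The successor is a sink that records the clause and the values of its variables. It is labelled $p$ if these values satisfy the clause.

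There are at most $2^wC$ sinks, and each corresponds to a box of weight at most $u2^g+1$. For fixed $w$, the size is therefore $O(Cu2^g)$. The formula $\co{a_1,\dots,a_u}\X p$ holds initially if and only if $F$ is satisfiable.

(1) With $g=1$, an instance of $\mathrm{SAT}(3,c)$ on $n$ variables yields an ATS of size $O(n^2)$ and branching degree $O(n)$.

(2) Suppose such an algorithm exists. We may take $\varepsilon<1$ rational. Define the following functions of $N$:
\[
u=k-1,\qquad x=N/k^2,\qquad g=\lfloor(1-\varepsilon/2)\log x\rfloor,\qquad \lambda=ug .
\]
Both $x$ and $g$ tend to infinity. Regularity gives $u(2N)\le3u(N)$ and $x(2N)\le2x(N)$. Hence $\lambda(2N)\le6\lambda(N)$ for large $N$.

Take an instance of $\mathrm{SAT}(w,c)$ on $n$ variables, with $n$ large. Let $N$ be the least power of two such that $\lambda(2N)>n$. Then $n/6<\lambda(N)\le n$. Also $\log N=O(n)$, so $N$ is found in polynomial time.

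Enumerate the valuations of $n-\lambda$ of the variables. Each leaves a formula with $\lambda$ variables and at most $6c\lambda$ clauses. Its ATS has $k$ agents and size
\[
O(\lambda u2^g)=O(k^2x^{1-\varepsilon/2}\log x),
\]
which is at most $N$ for large $n$. This ATS is built in time $2^gn^{O(1)}\le2^{\lambda/2}n^{O(1)}$. Since
\[
(1-\varepsilon)\log x\le(1-\varepsilon/2)(g+1)\le(1-\varepsilon/3)g
\]
for large $g$, the algorithm checks it in time $O(2^{(1-\varepsilon/3)\lambda})$. The total time is
\[
2^{n-\varepsilon\lambda/3}n^{O(1)}\le2^{(1-\varepsilon/18)n}n^{O(1)}.
\]
The constant $\varepsilon/18$ does not depend on $w$ or $c$, which contradicts SETH.
\end{proof}

When $N/k^2\to\infty$, the factor $e^{k-1}$ and the factors hidden by $\tO$ are $(N/k^2)^{o(k)}$. Propositions~\ref{prop-ats-up} and~\ref{prop-ats-low} therefore give:

\begin{theorem}\label{th-ats}
Model checking ATL on ATSs takes time $|\varphi|\,2^{O(\sqrt N)}$, and under ETH the exponent $\sqrt N$ is optimal. For every regular $3\le k=o(\sqrt N)$, it takes time
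\[
|\varphi|\,(N/k^2)^{(1+o(1))(k-1)}
\]
for $k$ agents, and under SETH the exponent $k-1$ is optimal.
\end{theorem}

In particular, the optimal exponent of $N$ is $k-1$ for each fixed $k\ge3$, and two agents are handled in time $\tO(|\varphi|N)$. The problem is also polynomial, for any number of agents, when the branching degree is $O(\log N)$.

\subsection{Model checking ATL on implicit CGSs}

Here the direct count of transitions is the right one. Some care is needed to avoid paying for a full evaluation of the formulae at each transition.

\begin{proposition}\label{prop-cgs-up}
On implicit CGSs of size at most $N$ with at most $k$ agents, where $k\ge2$, an ATL formula $\varphi$ can be checked in time $\tO(|\varphi|\,(1+N/k)^k)$.
\end{proposition}

\begin{proof}
Let $N_\ell$ be the total size of the formulae at $\ell$, and let $n_a$ be the number of their atoms that concern $a$. Moves of $a$ that occur in no atom are interchangeable, so we keep at most one of them. Then $a$ has at most $n_a+1$ moves. Fix an agent $a_0$. As $\sum_an_a\le N$, the other agents have at most
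\[
(1+N/(k-1))^{k-1}\le e\,(1+N/k)^{k-1}
\]
joint moves. For each of them, we compute the successors for all moves of $a_0$ at once, in time $\tO(N_\ell)$.

Once the other agents' moves are fixed, each subformula denotes a set of moves of $a_0$. We store it as a dictionary $Y$ and a flag saying whether $Y$ or its complement is meant. The size of $Y$ is at most the number of atoms of the subformula. A negation flips the flag.

For a binary connective, the new dictionary is the union, the intersection or a difference of the two old ones. We obtain it by scanning the dictionary of the operand with fewer atoms, and querying or updating the other. An atom belongs to the operand with fewer atoms at most $\log N_\ell$ times. So all formulae at $\ell$ are evaluated with $O(N_\ell\log(2N_\ell))$ operations.

We then go through the list $(\theta_i,\ell_i)$, maintaining the set of moves of $a_0$ that have no successor yet. Step $i$ takes a number of operations linear in $|\theta_i|$ plus the number of moves it assigns. This proves the bound $\tO(N_\ell)$.

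Since $\sum_\ell N_\ell\le k(1+N/k)$, the whole table is built in time $\tO((1+N/k)^k)$. We then run the algorithm of \cite{AHK02}, which is linear in the table and in $|\varphi|$.
\end{proof}

\begin{theorem}\label{th-cgs}
Model checking ATL on implicit CGSs takes time $|\varphi|\,2^{O(N)}$, and under ETH it cannot be done in time $2^{o(N)}$. For every regular $2\le k=o(N)$, it takes time
\[
|\varphi|\,(N/k)^{(1+o(1))k}
\]
for $k$ agents, and under SETH the exponent $k$ is optimal. The lower bounds hold for $\co\Agt\X p$.
\end{theorem}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop-cgs-up}. For the first one, discard the agents that occur in no atom, and use $(1+N/k)^k\le e^N$.

For the lower bounds, let $F$ be as in the proof of Proposition~\ref{prop-ats-low}. Agent $a_i$ again picks a valuation of group $i$, and there is no agent $D$. Replace each literal of $F$ with the disjunction of the atoms $a_i=c$ such that the valuation $c$ makes it true. The resulting formula leads to a sink labelled $p$, and the final formula $\top$ leads to an unlabelled sink. This CGS has $u$ agents and size $O(C2^g)$. It satisfies $\co\Agt\X p$ if and only if $F$ is satisfiable.

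Taking $g=1$ gives the bound under ETH. Under SETH, repeat the proof of Proposition~\ref{prop-ats-low}(2) with $u=k$ and $x=N/k$. The only change is the size estimate, which becomes $O(\lambda2^g)=O(kx^{1-\varepsilon/2}\log x)\le N$.
\end{proof}

\subsection{Counting oracle calls}

Let $\cC$ be $\NP$ for ATSs and $\Sigma_2^p$ for implicit CGSs. Deciding whether $\ell\in\CPre(A,S)$ is in $\cC$ \cite{LMO08}. The usual algorithm calls this oracle at each step of each fixpoint computation. Logarithmically many calls for each level of negation are enough.

\begin{proposition}\label{prop-or-up}
A formula $\varphi$ of negation depth $d$ can be checked in polynomial time with $d\lceil\log(|\varphi||\Loc|+1)\rceil+1$ calls to an oracle in $\cC$.
\end{proposition}

\begin{proof}
Let $T_j$ be the set of pairs $(\psi,\ell)$ such that $\psi$ is a subformula of negation depth $j$ and $\ell\models\psi$. Consider candidates $W_0,\dots,W_j$ for $T_0,\dots,T_j$, and write $W(\psi)$ for the set of locations they pair with $\psi$. Call them \emph{justified} if each subformula $\psi$ of negation depth at most $j$ satisfies the relevant condition below.
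\begin{itemize}
\item If $\psi$ is atomic or the negation of an atomic formula, $W(\psi)\subseteq\sem\psi$.
\item If $\psi$ is any other negation $\neg\chi$, then $W(\psi)\cap W(\chi)=\emptyset$.
\item If $\psi$ is $\chi\vee\chi'$ or $\chi\wedge\chi'$, then $W(\psi)$ is included in $W(\chi)\cup W(\chi')$ or in $W(\chi)\cap W(\chi')$, respectively.
\item If $\psi=\co A\X\chi$, then $W(\psi)\subseteq\CPre(A,W(\chi))$.
\item If $\psi=\co A\chi\R\chi'$, then $W(\psi)\subseteq W(\chi')\cap(W(\chi)\cup\CPre(A,W(\psi)))$.
\item If $\psi=\co A\chi\U\chi'$, then $W(\psi)$ can be ordered so that each element is in $W(\chi')$ or in $W(\chi)\cap\CPre(A,Z)$, where $Z$ is the set of earlier elements.
\end{itemize}
Being justified is a property in $\cC$, since $\CPre$ is only used positively. The true sets are justified.

If $W_0,\dots,W_j$ are justified and $W_i=T_i$ for all $i<j$, then $W_j\subseteq T_j$. This follows by structural induction, because the operand of a negation has smaller depth and is therefore labelled exactly. By induction on $i$, the same conclusion holds if we only know that $|W_i|=|T_i|$ for all $i<j$.

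So, once $|T_0|,\dots,|T_{j-1}|$ are known, we can test whether $|T_j|\ge c$ with one call. We ask whether there are justified candidates with these cardinalities and with $|W_j|\ge c$. Binary search gives $|T_0|,\dots,|T_{d-1}|$ in turn. A last call asks for such candidates with $(\varphi,\ell)\in W_d$.
\end{proof}

For the converse, let $\chi_0=p$ and $\chi_s=\neg\co A\X\chi_{s-1}$. The formula $\co A\X\chi_d$ has negation depth $d$.

\begin{proposition}\label{prop-or-low}
Let $d(n)\ge1$ be polynomially bounded and computable in polynomial time. Every language $L\in\mathsf P^{\cC[O(d(n)\log n)]}$ has a polynomial-time many-one reduction to model checking that uses the formula $\co A\X\chi_{d(n)}$ on inputs of length $n$.
\end{proposition}

\begin{proof}
Let $M$ decide $L$, and fix an input $z$. We may assume that, whatever answers it receives, $M$ runs in polynomial time and makes exactly $dh$ calls, where $h=O(\log n)$. Cut the true answers into blocks $\beta_1,\dots,\beta_d$ of $h$ bits. Read each block as an integer, with $1$ for ``yes'' and with the first answer most significant.

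Call a sequence of blocks $(w_1,\dots,w_j)$ \emph{sound} if, when $M$ is run with these answers, every ``yes'' is correct. Soundness is in $\cC$, and the true blocks are sound. If the sequence is sound and $w_i=\beta_i$ for $i<j$, then $w_j\le\beta_j$, as one sees at the first bit where they differ. By induction, the same holds if we only assume $w_i\ge\beta_i$ for $i<j$.

Write $E(j,v)$ for the statement $\beta_j\ge v$, where $1\le v\le2^h$. We obtain two equivalences.
\begin{itemize}
\item $E(j,v)$ holds if and only if some sound $(w_1,\dots,w_j)$ has $w_j\ge v$ and makes $E(i,w_i+1)$ false for all $i<j$.
\item $z\in L$ if and only if some sound $(w_1,\dots,w_d)$ makes $M$ accept and makes $E(i,w_i+1)$ false for all $i\le d$.
\end{itemize}
With $r=j-1$ or $r=d$, each statement thus has the form
\begin{equation}\label{eq-form}
\exists w_1,\dots,w_r.\ \ \Gamma(w_1,\dots,w_r)\wedge\bigwedge_{i\le r}\neg E(i,w_i+1),\qquad\text{with }\Gamma\in\cC .
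\end{equation}

The model has levels $0$ to $d$. For $s<d$, level $s$ has a location $q(s,j,v)$ for each statement $E(j,v)$ with $j\le s+1$. Level $d$ has one location $q_0$, for the statement $z\in L$. There are polynomially many such locations. We arrange, by induction on $s$, that a location of level $s$ satisfies $\co A\X\chi_s$ exactly when its statement is true.

Fix a location of level $s$, with statement \eqref{eq-form}, and note that $r\le s$. Introduce Boolean variables $t_{i,w}$, meaning that $w_i=w$. Consider the property ``for each $i$ exactly one $t_{i,w}$ is true, and the corresponding blocks satisfy $\Gamma$''. By the Cook--Levin construction, it can be written as $\exists y.\,\theta$ with $\theta$ in 3-CNF when $\cC=\NP$, and as $\exists y\,\forall y'.\,\theta$ when $\cC=\Sigma_2^p$.

Each variable of $t$ and $y$ is chosen by its own agent of $A$. Agents that are not used at a location have a single move there. Call a sink \emph{good} if it satisfies $\chi_s$, and \emph{bad} otherwise. On a sink, $\chi_s$ is equivalent to $p$ or to $\neg p$ according to the parity of $s$, so both kinds are available.
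\begin{itemize}
\item \emph{ATS.} An opponent $D$ picks a clause of $\theta$ or a pair $(i,w)$. For a clause, the successor is a fresh sink recording the clause and the values of its variables. It is good if and only if they satisfy the clause. For a pair, the successor is $q(s-1,i,w+1)$ if $t_{i,w}$ is true, and a fresh good sink otherwise. Every successor corresponds to a box.
\item \emph{Implicit CGS.} Opponents choose $y'$, and $D$ picks a pair $(i,w)$ if $r\ge1$. The list starts with $\neg\theta$, leading to a bad sink. Next come the formulae ``$D$ plays $(i,w)$ and $t_{i,w}$ is true'', leading to $q(s-1,i,w+1)$. It ends with $\top$, leading to a good sink.
\end{itemize}
In both cases, $A$ can enforce $\X\chi_s$ if and only if there are blocks satisfying $\Gamma$ such that every $q(s-1,i,w_i+1)$ satisfies $\chi_s=\neg\co A\X\chi_{s-1}$. By the induction hypothesis, this is \eqref{eq-form}. Hence $q_0\models\co A\X\chi_d$ if and only if $z\in L$.
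\end{proof}

We may pad the model so that it is at least as long as $z$. The two propositions then give:

\begin{theorem}\label{th-oracle}
On ATSs and on implicit CGSs respectively, ATL model checking is:
\begin{itemize}
\item $\Theta_2^p$- and $\Theta_3^p$-complete for negation depth at most $d$, for each constant $d\ge1$;
\item $\mathsf P^{\NP[O(\log^{j+1}n)]}$- and $\mathsf P^{\Sigma_2^p[O(\log^{j+1}n)]}$-complete for negation depth at most $\log^jn$, where $n$ is the input length and $j\ge1$ is fixed;
\item $\Delta_2^p$- and $\Delta_3^p$-complete for unbounded depth.
\end{itemize}
Hardness holds with one coalition, one atomic proposition and the modality $\mathbf X$ only.
\end{theorem}

\subsection{Beyond ATL}

Let us regard $A$ as a name for a coalition specified by the model. By Theorem~\ref{th-oracle}, no fixed ATL formula is $\Delta_2^p$-hard on ATSs unless $\Theta_2^p=\Delta_2^p$, and likewise one level higher for implicit CGSs. The alternating-time $\mu$-calculus (AMC) of \cite{AHK02} behaves differently.

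\begin{proposition}
Model checking the fixed formula $\Phi=\mu Z.\,(p'\vee\co A\X\neg\co A\X\neg Z)$ is $\Delta_2^p$-complete on ATSs and $\Delta_3^p$-complete on implicit CGSs.
\end{proposition}

\begin{proof}
The fixpoint is computed with polynomially many calls to $\CPre$. For hardness, use the model of Proposition~\ref{prop-or-low} with $d$ odd, and put $p'$ on the sinks that are not labelled $p$. Let $H(Z)=\co A\X\neg\co A\X\neg Z$. Then $\co A\X\chi_d$ is equivalent to $H^{(d+1)/2}(\neg p)$.

On sinks, $H(Z)$ agrees with $Z$, so $\Phi$ agrees with $\neg p$. On the other locations $p'$ is false. Therefore $\Phi$ is equivalent to $H(\Phi)$ everywhere, and so to $H^{(d+1)/2}(\Phi)$. Every path from $q_0$ is in a sink after $d+1$ steps. Hence $\Phi$ and $\co A\X\chi_d$ agree at $q_0$.
\end{proof}

Our time bounds also carry over to the full AMC, for which \cite{LMO08} gives exponential time. Hausmann and Schr\"oder \cite{HS21} check an AMC formula $\varphi$ with $(|\varphi||\Loc|)^{O(\log(|\varphi||\Loc|))}$ evaluations of the one-step operators, and quasi-polynomial additional work. With Proposition~\ref{prop-ats-up}, this gives time $2^{O(\sqrt N+\log^2|\varphi|)}$ on ATSs.

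Jha and Chalasani \cite{JC26} obtain polynomially many evaluations and polynomial additional work, assuming a recent unrefereed theorem on contraction maps. That would place the full AMC in $\Delta_2^p$ and $\Delta_3^p$ on our two models. None of our results depends on it.

\section{Succinctness}\label{sec-succ}

We compare models over the same agents up to the following equivalence.

\begin{definition}[\cite{AHKV98}]
A relation between the locations of two models is an \emph{alternating bisimulation} if related locations $\ell,\ell'$ have the same label and satisfy the following condition, as well as its symmetric version. For each coalition $A$ and each $m\in\Mov(\ell,A)$, there is $m'\in\Mov(\ell',A)$ such that every location of $\Next(\ell',A,m')$ is related to one of $\Next(\ell,A,m)$. Two models are \emph{equivalent} if some alternating bisimulation involves all their locations.
\end{definition}

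Our lower bounds use only an immediate consequence of this definition. Related locations satisfy the same formulae $\co A\X\pi$, where $\pi$ is propositional. We also need a theorem of Alon, Bohman, Holzman and Kleitman \cite{ABHK02}: if a product $M_1\times\dots\times M_n$ of finite nonempty sets is partitioned into boxes $B_1\times\dots\times B_n$ with $B_i\ne M_i$ for all $i$, then there are at least $2^n$ boxes.

\begin{theorem}\label{th-transl}
Let $N$ be the size of the given model and $k$ its number of agents.
\begin{enumerate}
\item Every ATS has an equivalent explicit CGS of size $2^{O(\sqrt N)}$, and of size $O(N(eN/k^2)^k)$ if $k\le\sqrt{N/e}$. For all $k,m\ge2$, some ATS of size $O(k^2m)$ requires size $m^{k-1}$. The worst case is thus $2^{\Theta(\sqrt N)}$.
\item Every implicit CGS has an equivalent explicit CGS of size $2^{O(N)}$ and an equivalent ATS of size $k2^{O(N)}$. Some implicit CGSs with $k=O(N)$ require size $2^{\Omega(N)}$ in both cases.
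\item Every explicit CGS has an equivalent ATS of size $O(kN^2)$. For infinitely many $N$ and all $k\ge\log N$, size $\Omega(kN^2)$ is required.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Reduce the ATS and tabulate its transitions. Proposition~\ref{prop-count} bounds the size of the table.

For the lower bound, take the ATS of Proposition~\ref{prop-many} with $u=k-1$, and give each sink its own proposition. By Lemma~\ref{lem-order}(1), the $m$ moves of $a_i$ are exactly the minimal sets of labels that she can enforce in one step. At a related location of an equivalent CGS, she has the same minimal sets, so she has at least $m$ moves. The table has at least $m^{k-1}$ entries.

(3) The upper bound uses the construction of \cite{LMO08}. The ATS has a copy of each location and, for each table entry, a further copy of the target of that entry. At any copy of $\ell$, move $c$ of agent $a$ becomes the set of entries of $\ell$ in which $a$ plays $c$. Relating each location to its copies gives an alternating bisimulation. There are at most $N$ copies, and the moves at each have total size at most $kN$.

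For the lower bound, take two locations $\ell_0$ and $\ell_1$, with $p$ true only in $\ell_1$. In both, $n\le k$ agents play a bit and the others have a single move. The successor is $\ell_j$, where $j$ is the parity of the bits. The size is $N=2+2^{n+1}$. If $a$ is one of the $n$ agents, then $\Agt\setminus\{a\}$ can enforce neither $\X p$ nor $\X\neg p$.

The same is true at every location of an equivalent ATS. At such a location, fix moves of the other $k-n$ agents. The successors partition the joint moves of the $n$ agents into boxes. No box contains all moves of one of them, say $a$, since $\Agt\setminus\{a\}$ could then enforce that successor. By \cite{ABHK02}, every location has at least $2^n$ successors.

So the ATS has at least $2^n$ locations. At each of them, the moves of every agent cover all the successors. The size is therefore at least $k4^n=\Omega(kN^2)$.

(2) With the notation of Proposition~\ref{prop-cgs-up}, the table at $\ell$ needs at most $\prod_a(n_a+1)\le2^{N}$ entries. An ATS is then obtained by~(3).

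For the lower bound, let agents $a_i,a_i'$, for $i\le n$, each play a bit. The successor is labelled $p$ if and only if $\bigvee_i(a_i=1\wedge a'_i=1)$ holds. This CGS has size $O(n)$. Each pair $\{a_i,a_i'\}$ can enforce $\X p$. Call \emph{transversal} a coalition that contains exactly one agent of each pair. No transversal can enforce $\X p$.

Consider a related location in an equivalent model. For each $i$, fix moves $c_i,c_i'$ with which $\{a_i,a_i'\}$ enforces $\X p$. For each transversal $\tau$, there is a complete move $m^\tau$ in which the members of $\tau$ play these fixed moves, and whose successor does not satisfy $p$.

Let $\tau\ne\tau'$, say with $a_i\in\tau$ and $a_i'\in\tau'$. If $m^\tau=m^{\tau'}$, this complete move contains both $c_i$ and $c_i'$, which is impossible. So an explicit CGS has at least $2^n$ entries.

In an ATS, $m^\tau$ and $m^{\tau'}$ cannot even have the same successor. The box of that successor would contain a complete move using both $c_i$ and $c_i'$. So an ATS has at least $2^n$ locations.
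\end{proof}

\section{Conclusion}

We have refined the $\Delta_2^p$- and $\Delta_3^p$-completeness of ATL model checking into matching bounds on running time and on oracle calls. The lower bounds on time assume ETH or SETH, while those on the size of translations are unconditional. The ATS bounds all come from one fact: the transitions from a location partition a product into boxes, and such a partition cannot distinguish many moves without being large.

The square root depends on the convention of \cite{LMO08} that moves are listed in full, whereas the bound of $2^{b-1}$ transitions does not depend on the encoding. We have not determined the best constant in the exponent $\Theta(\sqrt N)$, either for the running time or for the number of transitions.

\end{document}
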